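\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Ta}{\Theta_\alpha}
\DeclareMathOperator{\dist}{dist}

\title[Minimizing collisions under topological constraints]{A characterization of minimizing collisions under topological constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimizers of the action and Maupertuis functionals with prescribed winding around a singularity of codimension two and order $\alpha\in(0,2)$. For an arbitrary $\mathcal C^2$ perturbation of the potential, we prove that a collision is locally minimizing if and only if its angular jump exceeds $2\pi/(2-\alpha)$, or equals this value and either $\alpha>2/3$ or the transversal energy is nonnegative. We then find the exact range of winding angles which excludes collisions, both with and without cylindrical symmetry.
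\end{abstract}

\maketitle

\section{Introduction and main results}

A path through a Newtonian collision can have finite action, so an action minimizer need not be a classical solution. For the fixed ends problem, this difficulty is removed by Marchal's averaging argument \cite{Mar,FeTe}. Averaging gives no control on the side on which the singular set is avoided. It therefore fails when that set has codimension two and the winding around it is prescribed. In this case minimizers can really collide, as Gordon \cite{Go} found for the Kepler problem.

Soave and Terracini \cite{SoTe}, developing the obstacle method of \cite{TeVe}, considered a singularity of order $\alpha$ along a line of $\R^3$. They proved that a minimizer has no collision if its winding angle lies between $0$ and
\[
\Ta:=\frac{2\pi}{2-\alpha},
\]
provided the potential is cylindrically symmetric near the line \cite[Theorem 1.1]{SoTe}. In the plane they removed the symmetry when $\alpha\ge1$ and only the parity of the winding number is prescribed \cite[Theorem 1.3]{SoTe}. Collisions with a small angular jump have been removed by local deformations in several other settings. We mention Yu \cite{Yu} and Baranzini and Canneori \cite{BaCa} for $N$-centre problems, and \cite{FuGrNe,FeGr} for partial collisions on rotation axes. Bolotin and Kozlov \cite{BoKo} treat surfaces, using the conical shape of the Jacobi metric. In the opposite direction, the colliding periodic minimizers of the unperturbed planar problem are described in \cite{Go,Fen}, and arcs which minimize up to a collision are studied in \cite{BaCaTe}.

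We answer three questions left open by these works. Is the symmetry needed? What happens at the angle $\Ta$? Are the collisions which resist local deformations actually minimizing? The inequality $|\Delta|\ge\Ta$ in Theorem \ref{thm:main} is the general form of the known deformation results. The new points are its converse, the critical case, and the exact ranges of angles in Theorems \ref{thm:space} and \ref{thm:plane}.

\subsection{Main results in arbitrary dimension}

Let $n\ge0$ and write $q=(u,z)\in\C\times\R^n$, with $u=\rho e^{i\theta}$. Let $\Sigma=\{u=0\}$ and $\Xi=\{|u|\le d\}$. We consider
\begin{equation}\label{eq:V}
\ddot q=\nabla V(q),\qquad V(q)=\frac{m}{\alpha|u|^\alpha}+V_0(u,z),\qquad m>0,\quad 0<\alpha<2 .
\end{equation}
We always assume that $V_0$ is locally Lipschitz in $\Xi$ and $\mathcal C^1$ in $\Xi\setminus\Sigma$, and that $V$ is bounded below. By $V_0\in\mathcal C^2$ we mean $V_0\in \mathcal C^2(\Xi)$. The functionals are
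\[
\A(q)=\int_a^b\Big(\frac12|\dot q|^2+V(q)\Big)dt,\qquad
\M_h(q)=\frac12\int_a^b|\dot q|^2dt\int_a^b\big(V(q)+h\big)dt .
\]
Whenever $\M_h$ is used, we suppose $\inf_\Xi(V+h)>0$.

Fix $q_1,q_2\in\Xi\setminus\Sigma$ and a determination $\Theta\in\R$ of the angle from $q_1$ to $q_2$ around $\Sigma$. Let $\widehat K_\Theta$ be the set of collision-free paths in $H^1([a,b],\Xi)$ from $q_1$ to $q_2$ with $\int_a^b\dot\theta=\Theta$, and let $K_\Theta$ be its weak closure. Then $K_\Theta$ consists of $\widehat K_\Theta$ and of all the colliding paths from $q_1$ to $q_2$ (Lemma \ref{lem:closure}).

Local minimizers are meant in the $H^1$ norm and have finite action. After a linear change of time, which we always perform, a nonconstant (local) minimizer of $\M_h$ is a (local) minimizer of $\A$ with energy $\frac12|\dot q|^2-V=h$ (Lemma \ref{lem:maup}). The \emph{transversal energy} of a path is
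\[
E=\frac12|\dot u|^2-\frac{m}{\alpha|u|^\alpha}.
\]

\begin{definition}
A \emph{collision arc} is a continuous path, defined near a time $t_0$, which meets $\Sigma$ exactly at $t_0$, solves \eqref{eq:V} for $t\ne t_0$, and along which $\dot z$ and $E$ extend continuously to $t_0$. We write $E_0=E(t_0)$. By Lemma \ref{lem:eject}, $\dot\theta$ is integrable, so the limits $\theta(t_0^\pm)$ exist. A \emph{jump} of the arc is any real number $\Delta\equiv\theta(t_0^+)-\theta(t_0^-)\pmod{2\pi}$.
\end{definition}

If a path of $K_\Theta$ has a single collision, near which it is a collision arc, the constraint selects the jump
\begin{equation}\label{eq:jump}
\Delta=\Theta-\int_a^b\dot\theta\,dt .
\end{equation}
The relevant condition is
\begin{equation}\label{C}\tag{C}
|\Delta|>\Ta,\qquad\text{or}\qquad |\Delta|=\Ta\ \text{ and }\ \big(\alpha>\tfrac23\ \text{ or }\ E_0\ge0\big).
\end{equation}

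\begin{theorem}\label{thm:main}
Let $n\ge0$ and $\alpha\in(0,2)$.
\begin{itemize}
\item[($i$)] Let $\bar q$ be a colliding local minimizer of $\A$ or $\M_h$ in $K_\Theta$. Then $\bar q$ has exactly one collision time, near which it is a collision arc, and its jump \eqref{eq:jump} satisfies $|\Delta|\ge\Ta$. If $V_0\in\mathcal C^2$, then \eqref{C} holds.
\item[($ii$)] Conversely, let $V_0\in\mathcal C^2$, and let $\bar q$ be a collision arc of energy $h$ with a jump $\Delta$ satisfying \eqref{C}. If $a<t_0<b$ are close enough to $t_0$, then $\bar q|_{[a,b]}$ is the unique minimizer of $\A$, and of $\M_h$, in $K_\Theta$. Here $q_1=\bar q(a)$, $q_2=\bar q(b)$, and $\Theta$ is given by \eqref{eq:jump}.
\end{itemize}
\end{theorem}

For $V_0\in\mathcal C^2$, collision arcs exist with any prescribed $z(t_0)$, $\dot z(t_0)$, $E_0$ and $\theta(t_0^\pm)$, by Lemma \ref{lem:eject}. So the theorem lists all the collisions that minimizers can have. Part ($ii$) is local in time, as conjugate points may occur on long intervals. Part ($i$) involves $V$ only near the image of $\bar q$.

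Case ($a$) of the next statement contains \cite[Theorem 1.1 and Corollary 1.2]{SoTe}.

\begin{corollary}\label{cor}
A local minimizer $\bar q$ of $\A$ or $\M_h$ in $K_\Theta$ is collision-free in each of the following cases.
\begin{itemize}
\item[($a$)] $V_0=V_0(|u|,z)$ and $|\Theta|<\Ta$.
\item[($b$)] $V_0=V_0(|u|,z)\in\mathcal C^2$, $|\Theta|=\Ta$, $\alpha\le2/3$, and the energy $h$ of $\bar q$ satisfies $h+V_0<0$ on $\Sigma$.
\item[($c$)] $|\pa_\theta V_0|\le M|u|$ in $\Xi$, with $\eta:=Md^{1+\alpha}/m\le1/4$ and $|\Theta|<\Ta-3\eta$; moreover $|\bar u|<d$ and $E\ge-m/(2\alpha d^\alpha)$ on $(a,b)$.
\end{itemize}
Cases $(a)$ and $(b)$ are optimal. If $V_0=V_0(|u|,z)\in\mathcal C^2$ and $(\Theta,h)$ is covered by neither, then for suitable $q_1,q_2,a,b$ the unique minimizer in $K_\Theta$ has energy $h$ and collides.
\end{corollary}

By ($c$), the symmetry can be dropped in thin tubes at a small cost in the angle. In a tube of fixed radius it cannot be dropped at all.

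\begin{theorem}\label{thm:space}
Let $n\ge1$. For every $\Theta\in\R$ there are $V_0\in\mathcal C_c^\infty(\Xi\setminus\Sigma)$ with $V>0$, points $q_1,q_2\in\pa\Xi$ and an interval $[a,b]$ with the following property. The functionals $\A$ and $\M_0$ have a unique minimizer in $K_\Theta$, which collides and meets $\pa\Xi$ only at its ends.
\end{theorem}

\subsection{Main result in the planar case}

In the plane a range of angles does survive without symmetry, and its width is a step function of $\alpha$.

\begin{theorem}\label{thm:plane}
Let $n=0$ and $k=\lfloor 1/(2-\alpha)\rfloor$.
\begin{itemize}
\item[($i$)] Let $|\Theta|\le2\pi k$ and $|\Theta|<\Ta$. For every $V_0\in\mathcal C^2$ and $q_1,q_2\in\pa\Xi$, any minimizer of $\A$ or $\M_h$ in $K_\Theta$ which meets $\pa\Xi$ only at its ends is collision-free.
\item[($ii$)] For every other $\Theta$, the conclusion of Theorem \ref{thm:space} holds.
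\end{itemize}
\end{theorem}

The range is thus $\{0\}$ for $\alpha<1$, $(-2\pi,2\pi)$ for $\alpha=1$, $[-2\pi,2\pi]$ for $1<\alpha<3/2$, $(-4\pi,4\pi)$ for $\alpha=3/2$, and so on.

\subsection{Strategy of the proofs}

We use the classical change of variable $w\sim u^{1-\alpha/2}$, which turns the zero energy Jacobi metric of the unperturbed problem into a flat cone; see \cite{BoKo,Mo}. A jump $\Ta$ becomes a straight angle. If the jump is smaller, the path has a corner, and we cut it.

At the critical angle the next term of the metric matters. It is proportional to $E_0|w|^\beta$, where $\beta=2\alpha/(2-\alpha)$. Pushing the path a distance $\eps$ off the vertex costs $O(\eps^2)$. The effect of that term is of larger order exactly when $\beta\le1$, that is, $\alpha\le2/3$.

For the converse we use the method of calibrations. We build an explicit subsolution of the Hamilton--Jacobi equation on a wedge around each branch of the arc. Calibrations also give the examples. Theorem \ref{thm:plane}($i$) combines Theorem \ref{thm:main} with the reversal of loops, a device used in \cite{SoTe}.

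\section{Applications}

\subsection{Several singular lines}

Let $\Sigma_1,\dots,\Sigma_N$ be disjoint affine subspaces of codimension two of $\R^{n+2}$, for instance skew lines in $\R^3$. Let
\[
V(q)=\sum_{j=1}^N\frac{m_j}{\alpha_j\dist(q,\Sigma_j)^{\alpha_j}}+U(q),\qquad m_j>0,\quad\alpha_j\in(0,2),
\]
where $U\in\mathcal C^1$ is bounded below. In general this potential has no cylindrical symmetry. Fix $[a,b]$, two nonsingular points, and determinations $\Theta_j$ of the angles between them around $\Sigma_j$.

\begin{theorem}
Let $k_j$ be integers with $1\le k_j<2/(2-\alpha_j)$. Consider the collision-free $H^1$ paths joining the two points whose winding angle around $\Sigma_j$ lies in $\Theta_j+2\pi k_j\Z$ for every $j$. The action attains its minimum in this class. In particular, the fixed ends problem has at least $k_1\cdots k_N$ classical solutions.
\end{theorem}

\begin{proof}
The class is not empty, since we may add small loops around each $\Sigma_j$. Let $H$ be the set of $H^1$ paths which are uniform limits of paths in the class. The direct method gives a minimizer $\bar q$ in $H$.

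Suppose $\bar q(t_0)\in\Sigma_j$. Choose an interval $I\ni t_0$, whose ends are not collision times, on which $\bar q$ stays in an open ball $B$ disjoint from the other $\Sigma_i$. Along a subsequence, the winding angles on $I$ of the paths approximating $\bar q$ converge modulo $2\pi k_j$ to some $\Theta'$. If we replace $\bar q|_I$ by a path of $K_{\Theta'+2\pi k_jl}$ lying in $B$, with $l\in\Z$, we remain in $H$. So $\bar q|_I$ is a local minimizer in each of these sets. Theorem \ref{thm:main} gives a number $\Delta$ with $|\Delta+2\pi k_jl|\ge\Theta_{\alpha_j}>\pi k_j$ for all $l\in\Z$, which is impossible.
\end{proof}

For $n=0$, compare the branched coverings of \cite{BoKo}. The choice $k_j=2$ extends to every dimension the exclusion of collisions in \cite[Theorem 1.3($i$)]{SoTe}. The bound on $k_j$ is sharp: take $N=1$, $U=0$, $\Theta_1=\pi k_1$ and use the last example of Subsection \ref{sub:ex}.

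\subsection{Binary collisions in the planar $N$-body problem}

Consider a configuration at which only two bodies collide. Let $u$ be their relative position, and let $z$ collect their centre of mass and the other bodies, all scaled by the masses. Near this configuration the $\alpha$-homogeneous potential has the form \eqref{eq:V} with $V_0$ smooth. By Theorem \ref{thm:main}, a collision arc through it can be removed by a deformation near the collision, lowering the action and preserving the winding of the pair, if and only if \eqref{C} fails. For the Newtonian potential this means $|\Delta|<2\pi$.

\section{Proof of Theorem \ref{thm:main}}

A linear change of time multiplies $V$ by a positive constant, so we assume $m/\alpha=1/2$. We set
\[
\kappa=1-\frac\alpha2,\qquad\beta=\frac\alpha\kappa,\qquad\gamma=1+\frac32\beta .
\]
Then $\Ta=\pi/\kappa$, and $\beta>1$ if and only if $\alpha>2/3$. On the universal covering of $\Xi\setminus\Sigma$ we use
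\[
r=\rho^\kappa/\kappa,\qquad\phi=\kappa\theta,\qquad g=\rho^\alpha=(\kappa r)^\beta .
\]
We have $|du|^2=g\,(dr^2+r^2d\phi^2)$ and $g\rho=(\kappa r)^\gamma$. The momenta conjugate to $(r,\phi,z)$ are $P=\rho^{\alpha/2}\dot\rho$, $J=\rho^2\dot\theta/\kappa$ and $p=\dot z$, and
\begin{equation}\label{eq:H}
g\big(|\dot q|^2-2V-2h\big)=\mathcal H:=P^2+\frac{J^2}{r^2}+g\big(|p|^2-2V_0-2h\big)-1 .
\end{equation}
In the time $s$ defined by $dt=g\,ds$, the solutions of energy $h$ are the orbits of the Hamiltonian $\mathcal H/2$ on its zero level. Where $P>0$ we may take $r$ as independent variable. With $'=d/dr$, the equations become
\begin{equation}\label{eq:r}
\phi'=\frac{J}{r^2P},\qquad J'=\frac{g\,\pa_\phi V_0}{P},\qquad z'=\frac{gp}{P},\qquad p'=\frac{g\nabla_zV_0}{P},
\end{equation}
where $P^2=1+2gE-J^2/r^2$ and $E=h+V_0-|p|^2/2$.

\subsection{Solutions issuing from a collision}

An \emph{ejection solution} is a solution of \eqref{eq:V} on $(0,\tau]$ which tends to a point $(0,z_0)\in\Sigma$ as $t\to0$. Estimates of the following kind go back to Sundman and Sperling \cite{Sp}.

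\begin{lemma}\label{lem:eject}
Along an ejection solution, $p$, $E$ and $\phi$ have limits $p_0$, $E_0$ and $\phi_0$ as $t\to0$. Moreover $P\to1$, and
\begin{equation}\label{eq:asym}
\begin{gathered}
J'=O(r^\gamma),\qquad J=O(r^{1+\gamma}),\qquad\phi'=O(r^{\gamma-1}),\\
|z'|+|p'|=O(r^\beta),\qquad P^2=1+2E_0g+O(r^\gamma).
\end{gathered}
\end{equation}
If $V_0\in\mathcal C^2$, each choice of $(z_0,p_0,E_0,\phi_0)$ corresponds to exactly one germ of ejection solution.
\end{lemma}

\begin{proof}
Since $\ddot z$ is bounded, $p$ converges, and hence so does $E=h+V_0-|p|^2/2$. The Lagrange--Jacobi identity
\begin{equation}\label{eq:LJ}
\tfrac12\tfrac{d^2}{dt^2}\rho^2=\kappa\rho^{-\alpha}+2E+u\cdot\nabla_uV_0
\end{equation}
shows that $\rho^2$ is convex for small $t$, so $\rho$ is increasing. We have $|J|\le C\rho|\dot u|\to0$ and $\dot J=\pa_\phi V_0=O(\rho)$. Therefore $|J|\le Ct\rho$, so that $J/r\to0$ and $P\to1$. The first four estimates now follow from \eqref{eq:r}. The last one follows from $\dot E=\nabla_uV_0\cdot\dot u=O(\dot\rho)$, which gives $E=E_0+O(\rho)$.

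The data $(z_0,p_0,E_0)$ determine $h$. With $\nu=J/r^2$, the ejection solutions with the given data correspond to the continuous solutions of
\begin{gather*}
\phi=\phi_0+\int_0^r\frac\nu P,\qquad\nu=\frac1{r^2}\int_0^r\frac{g\,\pa_\phi V_0}{P},\\
z=z_0+\int_0^r\frac{gp}{P},\qquad p=p_0+\int_0^r\frac{g\nabla_zV_0}{P},
\end{gather*}
where $P=(1+2gE-r^2\nu^2)^{1/2}$. If $V_0\in\mathcal C^2$, both $g\,\pa_\phi V_0$ and its Lipschitz constant in $(\phi,z)$ are $O(r^\gamma)$. Consider the unit ball of $\mathcal C([0,\delta])$ centred at $(\phi_0,0,z_0,p_0)$. For small $\delta$ the right hand sides map it into itself, with Lipschitz constant $O(\delta+\delta^{\gamma-1})$. The contraction principle concludes the proof.
\end{proof}

\subsection{Basic properties of local minimizers}

By Lemma \ref{lem:maup}, it is enough to prove ($i$) for $\A$. The next lemma is standard; compare \cite[Section 3.1]{SoTe}.

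\begin{lemma}\label{lem:basic}
Let $\bar q$ be a local minimizer of $\A$ in $K_\Theta$. It has constant energy and solves \eqref{eq:V} where $0<\rho<d$. On collision-free intervals, $\frac d{dt}(\rho^2\dot\theta)=\pa_\theta V_0$. There are finitely many collision times, and near each of them $\bar q$ is a collision arc.
\end{lemma}

\begin{proof}
The collision times form a closed set of measure zero. The following variations preserve $K_\Theta$: reparametrizations of time, variations of $z$, variations of $\theta$ supported away from the collisions, and small variations supported where $0<\rho<d$. The first ones show that the energy is a.e.\ equal to a constant $h$. The second ones show that $\ddot z=\nabla_zV_0$ weakly on $(a,b)$, so $\dot z$ is Lipschitz. The others give the two stated equations.

It follows that $E=h+V_0-|\dot z|^2/2$ is continuous on $[a,b]$. By \eqref{eq:LJ}, there is $\rho_0\in(0,d)$ such that $\rho^2$ is strictly convex on the intervals where $0<\rho<\rho_0$. Hence $\rho$ reaches $\rho_0$ on each collision-free interval bounded by two collision times. By uniform continuity there are finitely many such intervals, and so finitely many collisions.
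\end{proof}

\subsection{The deformation: proof of ($i$)}

\begin{lemma}\label{lem:deform}
Let $\bar q$ be a collision arc with jump $\Delta$. Suppose that $|\Delta|<\Ta$, or that $V_0\in\mathcal C^2$, $|\Delta|=\Ta$, $\beta\le1$ and $E_0<0$. Then on a small interval $I\ni t_0$ there are collision-free paths $q_\eps$, with the same ends as $\bar q|_I$ and winding angle $\Delta+\int_I\dot{\bar\theta}$, such that $q_\eps\to\bar q$ in $H^1(I)$ and $\A(q_\eps)<\A(\bar q|_I)$.
\end{lemma}

\begin{proof}
\textbf{Step 1)} \emph{Setting.} We use the time $s$, with the collision at $s=0$. In this proof $'=d/ds$. Choose the origin of the angles and the lifts of the two branches so that $\phi(0^\pm)=\pm\kappa\Delta/2$, and write $\bar w=re^{i\phi}=x+iy$. By Lemma \ref{lem:eject}, on a small interval $[-s_0,s_0]$,
\[
|\bar w|\asymp|s|,\qquad|\arg\bar w|\le3\pi/4,\qquad x'(0^\pm)=\pm\cos(\kappa\Delta/2).
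\]
On the sector $|\arg w|\le3\pi/4$, we regard $u=(\kappa w)^{1/\kappa}$ and $g=(\kappa|w|)^\beta$ as functions of $w$. Note that $1/\kappa=1+\beta/2$.

A path $(w,z)(s)$ has duration $T=\int g\,ds$. Its integrals $\mathcal K=\int\frac12|\dot q|^2dt$ and $\mathcal U=\int(V+h)\,dt$ are
\[
\mathcal K=\int\Big(\frac{|w'|^2}2+\frac{|z'|^2}{2g}\Big)ds,\qquad\mathcal U=\int\Big(\frac12+g\,(V_0+h)\Big)ds .
\]
Here $h$ is the energy of $\bar q$. Let $\bar p(s)$ be its $z$-velocity in the time $t$, and
\[
G(s,w,z)=g(w)\big(V_0(u(w),z)+h-\tfrac12|\bar p(s)|^2\big).
\]
For $s\neq0$, the equations of motion read $\bar w''=\nabla_wG$ and $\bar p'=\nabla_zG$.

\textbf{Step 2)} \emph{The competitors.} Let $\chi\in\mathcal C_c^\infty(-s_0,s_0)$, with $0\le\chi\le1$ and $\chi=1$ on an interval $[-s_1,s_1]$. For $\eps>0$ put
\[
w_\eps=\bar w+\eps\chi,\qquad z_\eps'=g(w_\eps)(\bar p+c_\eps),\qquad z_\eps(\pm s_0)=\bar z(\pm s_0),
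\]
where the constant $c_\eps\in\R^n$ is determined by the two boundary conditions. The path $w_\eps$ avoids $0$ and stays in the sector, so it has the required winding angle.

On the segment from $\bar w(s)$ to $w_\eps(s)$ we have $|w|\ge c|s|$. There $|\nabla g|$ and $|\nabla_{w,z}G|$ are bounded by the integrable function $C(1+|s|^{\beta-1})$. Consequently
\[
\int|g(w_\eps)-g(\bar w)|\,ds,\quad c_\eps,\quad\|z_\eps-\bar z\|_\infty,\quad T_\eps-T_0,\quad\mathcal K_\eps-\mathcal K_0,\quad\mathcal U_\eps-\mathcal U_0
\]
are all $O(\eps)$. Let $q_\eps$ be the path $(w_\eps,z_\eps)$, written in the time $t$ and rescaled linearly to the duration $T_0$. Since $\mathcal K_0=\mathcal U_0$,
\[
\A(q_\eps)+hT_0=\frac{T_\eps}{T_0}\mathcal K_\eps+\frac{T_0}{T_\eps}\mathcal U_\eps=\mathcal K_\eps+\mathcal U_\eps+O(\eps^2).
\]
The paths $q_\eps$ converge uniformly to $\bar q$, and their kinetic integrals converge. Hence they converge in $H^1$.

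With $g=g(w_\eps)$, we have $|z_\eps'|^2/(2g)=\bar p\cdot z_\eps'-\frac12g|\bar p|^2+\frac12g|c_\eps|^2$. We integrate by parts the terms $\eps x'\chi'$ and $\bar p\cdot(z_\eps-\bar z)'$, recalling that $\bar p$ is continuous at $0$. This gives
\begin{equation}\label{eq:var}
\A(q_\eps)-\A(\bar q|_I)=-2\eps\cos\frac{\kappa\Delta}2+\int\mathcal R[G]\,ds+O(\eps^2).
\end{equation}
Here $\mathcal R[G]$ is the value of $G(s,\cdot)$ at $(w_\eps,z_\eps)$ minus that of its first order Taylor polynomial centred at $(\bar w,\bar z)$. By dominated convergence, $\int\mathcal R[G]=o(\eps)$. This proves the lemma if $\kappa|\Delta|<\pi$.

\textbf{Step 3)} \emph{The critical angle.} Now $|y|\asymp|s|$, and $x=O(|s|^{1+\gamma})$ by \eqref{eq:asym}. We may suppose $E(s)\le E_0/2<0$ on $[-s_0,s_0]$. Write $G=g(w)(E(s)+D)$, where $D=V_0(u(w),z)-V_0(\bar q(s))$. Then
\[
\mathcal R[G]=E\,\mathcal R[g]+\big(g(w_\eps)-g(\bar w)\big)D(s,w_\eps,z_\eps)+g(\bar w)\mathcal R[D].
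\]
We have $D(s,w_\eps,z_\eps)=O(\eps)$ and $|\mathcal R[D]|\le C\eps^2(1+|s|^{\beta/2-1})$. So the last two terms have integral $O(\eps^2)$. Next, $\pa_xg(iy)=0$ and the third derivatives of $g$ are $O(|y|^{\beta-3})$. Therefore
\[
\mathcal R[g]=g(\eps\chi+iy)-g(iy)+O\big(\eps^2|s|^{\gamma+\beta-2}\big),
\]
and the error is integrable because $\gamma+\beta>1$. The difference $g(\eps\chi+iy)-g(iy)$ is nonnegative, and it is at least $c\eps^2|s|^{\beta-2}$ for $\eps\le|s|\le s_1$. Thus \eqref{eq:var} yields
\[
\A(q_\eps)-\A(\bar q|_I)\le-c\,\eps^2\int_\eps^{s_1}s^{\beta-2}ds+C\eps^2 .
\]
Since $\beta\le1$, this is negative for small $\eps$.
\end{proof}

\begin{proof}[Conclusion of the proof of $(i)$]
Suppose that $\bar q$ has two collision times. At one of them, apply Lemma \ref{lem:deform} with a jump such that $|\Delta|\le\pi<\Ta$. The deformed paths still collide at the other time, so they belong to $K_\Theta$. This contradicts local minimality.

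Hence there is a single collision. With the jump \eqref{eq:jump}, the deformations of Lemma \ref{lem:deform} would belong to $\widehat K_\Theta$. So the assumptions of that lemma fail, which is the claim.
\end{proof}

\subsection{The calibration: proof of ($ii$)}

Here $V_0\in\mathcal C^2$, and again $'=d/dr$. Let $(\bar\phi(r),\bar z(r))$ be an ejection solution of energy $h$, with momenta $P(r)$, $J(r)$, $p(r)$. Let $\lambda(r)$ be a $\mathcal C^1$ function with $\lambda'=O(r^{\gamma-1})$ and $\lambda(0^+)=\lambda_0\in(0,1]$. We put
\[
\psi=\phi-\bar\phi(r),\qquad\f=\lambda(r)\psi,\qquad\zeta=z-\bar z(r),
\]
and define the wedge $\mathcal W=\{0<r\le\delta,\ |z-z_0|\le\delta,\ |\f|\le\pi/2\}$.

\begin{lemma}\label{lem:calib}
Suppose that $\lambda_0<1$, or $\beta>1$, or $E_0\ge0$. For small $\delta$ there is $S\in\mathcal C^1(\mathcal W)$ such that
\[
|\nabla S|^2\le2(V+h)\qquad\text{and}\qquad|S-p_0\cdot(z-z_0)|\le Cr\cos\f .
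\]
The first inequality is an equality exactly on the ejection solution, and there $\nabla S$ is its velocity.
\end{lemma}

\begin{proof}
Write $\mathcal H[S]$ for the function \eqref{eq:H} evaluated at the momenta $dS$. We need $\mathcal H[S]\le0$. The symbols $\pa_r,\pa_\phi,\pa_z$ refer to the coordinates $(r,\phi,z)$, while subscripts denote derivatives in the coordinates $(r,\f,\zeta)$. Set
\[
\sigma=\begin{cases}\min\{2,\beta\}&\text{if }\beta>1,\\1+\beta&\text{if }\beta\le1,\end{cases}\qquad R=(r^2+|\zeta|^2)^{1/2},
\]
\[
\Lambda_1=r^\sigma\sin^2\f,\qquad\Lambda_2=|\zeta|^2R^{\sigma-2},\qquad\Lambda=\Lambda_1+\Lambda_2 .
\]
In both cases $1<\sigma\le\min\{2,1+\beta\}$. We take $\delta$ so small that $R\le1$; then $\Lambda_2\ge|\zeta|^2$.

\textbf{Step 1)} \emph{An approximate solution.} Define
\begin{gather*}
\ell(r)=\int_0^r\big(P+J\bar\phi'+(p-p_0)\cdot\bar z'\big),\qquad A=\ell+J\psi+(p-p_0)\cdot\zeta,\\
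S_0=p_0\cdot(z-z_0)+A\cos\f .
\end{gather*}
With $\pa_r\f=\lambda'\psi-\lambda\bar\phi'$, we find
\begin{equation}\label{eq:dS}
\begin{aligned}
\pa_rS_0&=(P+J'\psi+p'\cdot\zeta)\cos\f-A\,\pa_r\f\,\sin\f,\\
\pa_\phi S_0&=J\cos\f-\lambda A\sin\f,\\
\pa_zS_0&=p_0+(p-p_0)\cos\f .
\end{aligned}
\end{equation}
On the solution, that is, for $(\f,\zeta)=0$, we get $dS_0=(P,J,p)$. So $F:=\mathcal H[S_0]$ vanishes there. By \eqref{eq:r}, we also have there
\begin{align*}
\tfrac12\pa_\phi F&=P(J'+\lambda^2\ell\bar\phi')-\lambda^2\ell J/r^2-g\,\pa_\phi V_0=0,\\
\tfrac12\pa_zF&=Pp'-g\nabla_zV_0=0 .
\end{align*}

\textbf{Step 2)} \emph{We have $F\le C\Lambda$.} Fix $r$. Let $\mathcal O$ denote any function whose $\mathcal C^2$ norm in $(\f,\zeta)$ is $O(r^{1+\beta})$. Put
\[
X=P+p'\cdot\zeta,\qquad Z=\lambda_0\big(\ell+(p-p_0)\cdot\zeta\big)/r .
\]
Since $\gamma>1+\beta$, \eqref{eq:asym} and \eqref{eq:dS} give
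\begin{equation}\label{eq:dS2}
\pa_rS_0=X\cos\f+\mathcal O,\qquad r^{-1}\pa_\phi S_0=-Z\sin\f+\mathcal O,\qquad\pa_zS_0=p_0+\mathcal O .
\end{equation}
Hence
\[
F+(X^2-Z^2)\sin^2\f=X^2-2gV_0+g(|p_0|^2-2h)-1+\mathcal O .
\]
By Step 1, the left hand side and its first derivatives vanish at $(\f,\zeta)=0$. On the right hand side, the $\f\f$ and $\f\zeta$ derivatives are $O(r^{1+\beta})$, because $g\rho=O(r^\gamma)$. The $\zeta\zeta$ derivatives are $O(r^\beta)$. By Taylor's formula,
\[
F\le-(X^2-Z^2)\sin^2\f+C\big(r^{1+\beta}\f^2+r^\beta|\zeta|^2\big).
\]

Let $N(r)=(1+2E_0g)^{1/2}$, and let $\bar N(r)$ be its mean over $[0,r]$. By \eqref{eq:asym}, $P=N+O(r^\gamma)$ and $\ell/r=\bar N+O(r^\gamma)$. Therefore
\[
X^2-Z^2=N^2-\lambda_0^2\bar N^2+O\big(r^\gamma+r^\beta|\zeta|\big).
\]
We now use the assumption of the lemma. If $\lambda_0<1$, then $N\ge\lambda_0\bar N$ for small $r$. If $E_0\ge0$, the same holds because $N$ is nondecreasing. If $\beta>1$, then $N^2-\lambda_0^2\bar N^2\ge-Cr^\beta\ge-Cr^\sigma$. In all three cases,
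\[
F\le C\big(r^\sigma\f^2+r^\beta|\zeta|^2+r^\beta|\zeta|\f^2\big).
\]
The first two terms are at most $C\Lambda$. The third is at most $Cr^{1+\beta}\f^2\le C\Lambda_1$ if $|\zeta|\le r$, and at most $C|\zeta|^{1+\beta}\le C\Lambda_2$ if $|\zeta|\ge r$.

\textbf{Step 3)} \emph{The correction.} Let $Q=r\Lambda\cos\f$. For a constant $L$,
\begin{equation}\label{eq:LQ}
\mathcal H[S_0-LQ]=F-2L\,YQ+L^2\big((\pa_rQ)^2+r^{-2}(\pa_\phi Q)^2+g|\pa_zQ|^2\big),
\end{equation}
where $Y$ is the vector field $\pa_rS_0\,\pa_r+r^{-2}\pa_\phi S_0\,\pa_\phi+g\,\pa_zS_0\cdot\pa_z$.

On the solution, $Y\f$ and $Y\zeta$ vanish by \eqref{eq:r}. By \eqref{eq:asym} and \eqref{eq:dS2}, the functions $rY\f+\lambda_0^2\sin\f$ and $Y\zeta$ have $\mathcal C^1$ norm $O(r^\beta)$ in $(\f,\zeta)$. Hence
\[
Yr=\cos\f+O(r^\beta),\qquad|rY\f+\lambda_0^2\sin\f|+|Y\zeta|\le Cr^\beta(|\f|+|\zeta|).
\]
A direct computation gives
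\begin{align*}
Q_r&=\cos\f\,\big[(1+\sigma)\Lambda_1+\big(1+(\sigma-2)r^2/R^2\big)\Lambda_2\big],\\
r^{-1}Q_\f&=-\Lambda\sin\f+2r^\sigma\sin\f\cos^2\f,\qquad\qquad|Q_\zeta|\le Cr|\zeta|R^{\sigma-2}.
\end{align*}
The principal part of $YQ$ therefore satisfies
\[
\cos\f\,Q_r-\lambda_0^2\sin\f\,r^{-1}Q_\f\ge\big((\sigma-1)\cos^2\f+\lambda_0^2\sin^2\f\big)\Lambda\ge2c_0\Lambda,
\]
with $c_0>0$. The rest of $YQ$ is bounded in absolute value by
\[
Cr^\beta\Big(\Lambda+(|\f|+|\zeta|)\big(r^\sigma|\f|+r|\zeta|R^{\sigma-2}\big)\Big)\le Cr^\beta\Lambda .
\]
Here we used $r^\sigma|\f||\zeta|\le r^\sigma\f^2+|\zeta|^2$ and $r|\f||\zeta|R^{\sigma-2}\le r^\sigma\f^2+\Lambda_2$. So $YQ\ge c_0\Lambda$ for small $\delta$.

Since $r\pa_r\f$ and $\bar z'$ are bounded, the last bracket in \eqref{eq:LQ} is at most
\[
C\big(Q_r^2+r^{-2}Q_\f^2+|Q_\zeta|^2\big)\le CR^\sigma\Lambda .
\]
Altogether, $\mathcal H[S_0-LQ]\le(C-2c_0L+CL^2R^\sigma)\Lambda$. We choose first $L$ large and then $\delta$ small, and obtain $\mathcal H[S]\le-\Lambda$ for $S=S_0-LQ$. The function $\Lambda$ vanishes only on the solution, where $dQ=0$. Finally, $S-p_0\cdot(z-z_0)=(A-Lr\Lambda)\cos\f$ and $A=O(r)$.
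\end{proof}

\begin{proof}[Conclusion of the proof of $(ii)$]
Up to complex conjugation, $\Delta>0$. The outgoing branch of $\bar q$ and the time-reversed incoming branch are ejection solutions. They have the same $h$, $z_0$, $E_0$, and initial $z$-velocities $p_0$ and $-p_0$. Lift them so that their angles satisfy $\phi^+(0)-\phi^-(0)=\kappa\Delta$, and put
\[
\lambda(r)=\frac{\pi}{\phi^+(r)-\phi^-(r)} .
\]
Then $\lambda_0=\Ta/\Delta$ and $\lambda'=O(r^{\gamma-1})$. By \eqref{C}, Lemma \ref{lem:calib} applies to both branches. It gives functions $S^\pm$ on two wedges which have no common point with $|\f|<\pi/2$. On the sides $|\f|=\pi/2$, and in the limit on $\Sigma$, we have $S^\pm=\pm p_0\cdot(z-z_0)$. Reducing $\delta$, we may also assume $V+h>|p_0|^2/2$ in $B=\{r\le\delta,\ |z-z_0|\le\delta\}$.

Let $q$ be a path from $q_1$ to $q_2$ in $B$, defined on any interval $[0,T]$, which either collides or has winding angle $\Theta$. Lift $q$ forward from the lift of $q_1$, and let $t_1$ be the first time at which it reaches $\Sigma$ or a side of the incoming wedge. Lift it backward from the lift of $q_2$, and define $t_2$ in the same way for the outgoing wedge. Then $t_1\le t_2$. Indeed, either both times are separated by a collision time, or the two lifts coincide and the open wedges are disjoint.

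The function $\frac12|\dot q|^2+V+h$ is bounded below by $-\nabla S^-\cdot\dot q$ on $[0,t_1)$, by $p_0\cdot\dot z$ on $[t_1,t_2]$, and by $\nabla S^+\cdot\dot q$ on $(t_2,T]$. When we integrate, the terms at $t_1$ and $t_2$ cancel, and we obtain
\[
\A(q)+hT\ge S^-(q_1)+S^+(q_2).
\]
Equality holds for $\bar q|_{[a,b]}$. Conversely, equality forces $t_1=t_2$, and it forces $q$ to run along the two branches with the velocity of $\bar q$. Together with Lemma \ref{lem:maup}, this proves unique minimality for both functionals among the paths in $B$.

Finally, if $a$ and $b$ are close to $t_0$, any path which leaves $B$ has length at least some fixed $c>0$. For such a path,
\[
\A\ge\frac{c^2}{2(b-a)}+(b-a)\inf V,\qquad\M_h\ge\frac{c^2}2\inf(V+h).
\]
Both functionals tend to $0$ on $\bar q|_{[a,b]}$ as $a,b\to t_0$, so these paths do not compete.
\end{proof}

\section{Proofs of Corollary \ref{cor} and of Theorems \ref{thm:space} and \ref{thm:plane}}

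\subsection{Proof of Corollary \ref{cor}}

Suppose that $\bar q$ collides at $t_0$. In cases ($a$) and ($b$), $\rho^2\dot\theta$ is constant on each side of $t_0$ by Lemma \ref{lem:basic}, and it tends to $0$ at $t_0$. So $\Delta=\Theta$. In case ($b$), moreover, $E_0\le h+V_0(\bar q(t_0))<0$. Both cases contradict Theorem \ref{thm:main}($i$).

In case ($c$), let $v(\rho)^2=m/(\alpha\rho^\alpha)$, so that $|\dot u|^2=2v^2+2E\ge v^2$. On the outgoing branch, $\dot\rho/v\to\sqrt2$ at $t_0$. As long as $\dot\rho\ge v/2$,
\[
|\rho^2\dot\theta|\le\int_0^\rho\frac{2M\xi}{v(\xi)}\,d\xi\le\frac{M\rho^2}{v},\qquad\text{so}\qquad\rho|\dot\theta|\le\alpha\eta\,v\le\frac v2 .
\]
Then $\dot\rho^2\ge\frac34v^2$, so the inequality $\dot\rho\ge v/2$ persists up to $b$. It follows that $|d\theta/d\rho|\le2\alpha M\rho^\alpha/m$, and $\theta$ varies by at most $2\alpha\eta/(1+\alpha)\le4\eta/3$. The same holds on the incoming branch. Hence $|\Delta|\le|\Theta|+3\eta<\Ta$, a contradiction.

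For the optimality, choose $z_0$ with $h+V_0(0,z_0)\ge0$ if $|\Theta|=\Ta$ and $\alpha\le2/3$, and any $z_0$ otherwise. Lemma \ref{lem:eject} gives a collision arc through $(0,z_0)$ with $p_0=0$, energy $h$ and jump $\Theta$. Its angle is constant on each branch, and Theorem \ref{thm:main}($ii$) applies.\qed

\subsection{Proof of Theorem \ref{thm:plane}($i$)}

It suffices to consider a minimizer $\bar u$ of $\A$. Suppose that it collides at $t_0$. Up to conjugation, $\Delta\ge\Ta\ge2\pi k$. We lift the two branches so that $\theta(b)-\theta(a)=\Theta$, and we claim that
\begin{equation}\label{eq:claim}
j\in\Z,\quad\Delta\ge2\pi j\quad\Longrightarrow\quad\Theta\ge2\pi j .
\end{equation}

Assume instead $\Delta\ge2\pi j>\Theta$. If $\Delta=2\pi j$, then $\bar u(t_0-t)=\bar u(t_0+t)$ for small $t$, by the uniqueness in Lemma \ref{lem:eject}. In this case put $t_1=t_2=t_0$.

If $\Delta>2\pi j$, consider the outgoing branch and the incoming one translated by $2\pi j$. These arcs cross the strip $\{(\rho,\theta)\}=[0,d]\times\R$, and their ends are in opposite orders on its two sides. So they meet at an interior point. That is, there are $a<t_1<t_0<t_2<b$ with $\bar u(t_1)=\bar u(t_2)$ and $\theta(t_2)=\theta(t_1)+2\pi j$. Reversing time on $[t_1,t_2]$ gives a colliding path with the same action, hence another minimizer in $K_\Theta$. It is $\mathcal C^1$ at $t_1$ by Lemma \ref{lem:basic}, so $\dot{\bar u}(t_1)=-\dot{\bar u}(t_2)$.

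In both cases, uniqueness for the Cauchy problem gives $\bar u(t_1-t)=\bar u(t_2+t)$ for $t\geq 0$, until both sides reach $\pa\Xi$. Hence $\Theta=2\pi j$. This contradiction proves \eqref{eq:claim}.

By \eqref{eq:claim} with $j=k$ and our assumptions, $\Theta=2\pi k<\Ta$, so $q_1=q_2$. With $j=k+1$ we get $\Delta<2\pi(k+1)$. The time-reversed path is again a minimizer in $K_\Theta$, and by \eqref{eq:jump} its jump is $2\Theta-\Delta\in(2\pi(k-1),2\pi k)$. If $k\ge1$, this contradicts Theorem \ref{thm:main}($i$).

If $k=0$, then $\Theta=0$. Reflect each half of $\bar u$ about the time $(a+b)/2$. We obtain two paths of $K_0$ whose mean action is $\A(\bar u)$, so both are minimizers. One of them collides, either twice, or once with jump $0$. This again contradicts Theorem \ref{thm:main}($i$).\qed

\subsection{Colliding minimizers}\label{sub:ex}

We keep the normalization $m/\alpha=1/2$. Let $\Gamma^-=\{0<\rho\le d,\ \theta=0,\ z=0\}$. Let $\Gamma^+$ be a smooth arc $(\rho,\theta^+(\rho),z^+(\rho))$, $0<\rho\le d$, such that $(\theta^+,z^+)=(\Delta,0)$ for $\rho\le d/2$ and $\theta^+(d)=\Theta$. Let $q_1$ and $q_2$ be the ends of $\Gamma^-$ and $\Gamma^+$ on $\pa\Xi$.

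\begin{lemma}\label{lem:ex}
Suppose that $\Delta>\Ta$ and that $\Gamma^-$ and $\Gamma^+$ are disjoint in $\Xi\setminus\Sigma$. Then there are $V_0\in\mathcal C_c^\infty(\Xi\setminus\Sigma)$, with $V>0$, and an interval $[a,b]$, such that the unique minimizer of $\A$ and of $\M_0$ in $K_\Theta$ runs along $\Gamma^-$ to $\Sigma$ and returns along $\Gamma^+$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point projection onto $\Gamma^+$, extended slightly beyond $\pa\Xi$. Put $f=r+\chi\,(r\circ\Pi-r)$. Here the cut-off $\chi$ equals $1$ near $\Gamma^+\cap\{\rho\ge d/2\}$, and it is supported in a thin neighbourhood of this set. Along $\Gamma^\pm$ we have $f=r$, and $\nabla f$ is nonzero and tangent.

Since $\kappa\Delta>\pi$, there is a smooth function $\omega_0(\theta)$ with $0\le\omega_0'\le\kappa$, equal to $0$ for $\theta\le0$ and to $\pi$ for $\theta\ge\Delta$, and locally constant near $2\pi\Z\cup(\Delta+2\pi\Z)$. On the universal covering, the lifts of $\Gamma^\pm$ are pairwise disjoint, and only finitely many meet $\{0\le\theta\le\Delta\}$. So we can modify $\omega_0$ on a compact subset of $\{\rho>d/3\}$ to obtain a smooth function $\omega$ which is constant near each lift. Let
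\[
S=-f\cos\omega .
\]

We have $|\nabla S|\le|\nabla f|$ where $\omega$ is locally constant. The same holds where $(f,\omega)$ agrees locally with $(r,\omega_0)$, since there
\[
|\nabla S|^2=g^{-1}\big(\cos^2\omega_0+\kappa^{-2}(\omega_0')^2\sin^2\omega_0\big)\le g^{-1}=|\nabla f|^2 .
\]
The remaining points form a compact set which meets no lift. Its projection, together with the critical points of $f$, is a compact subset $D$ of $\Xi\setminus(\Sigma\cup\Gamma^-\cup\Gamma^+)$. Choose a smooth $\chi_1\ge0$, compactly supported in the latter set and large on $D$, and define
\[
2V=|\nabla f|^2+\chi_1 .
\]
Then $V>0$ has the required form. Moreover $|\nabla S|^2\le2V$ on the whole covering, with equality on the given lifts of $\Gamma^\pm$.

We have $S(q_1)=-r(d)$ and $S(q_2)=r(d)$, and $S\to0$ at $\Sigma$. Let $q$ be a path of any duration which collides or has winding angle $\Theta$. Integrate $\frac12|\dot q|^2+V\ge\nabla S\cdot\dot q$ along its lift, or along the lifts of its first and last collision-free pieces. This gives $\A(q)\ge2r(d)$. Equality holds exactly when these pieces exhaust the path and solve $\dot q=\nabla S$. The integral curves of $\nabla S$ through $q_1$ and $q_2$ are $\Gamma^-$ and $\Gamma^+$, and they reach $\Sigma$ in finite time. We take as $b-a$ the sum of these two times. The claim for $\M_0$ follows from Lemma \ref{lem:maup}.
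\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Choose $\Delta>\Ta$ outside $2\pi\Z$, and $z^+(\rho)\ne0$ for $\rho>d/2$. The arcs are then disjoint for any choice of $\theta^+$, and Lemma \ref{lem:ex} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}$(ii)$]
We may assume $\Theta>0$. If $2\pi k<\Theta<\Ta$, choose $\Delta\in(\Ta,2\pi(k+1))$ and $\theta^+$ monotone. Then $\theta^+$ avoids $2\pi\Z$, so the arcs are disjoint and Lemma \ref{lem:ex} applies.

If $\Theta\ge\Ta$, take $V_0=0$, two radial arcs, and $S=-r\cos\omega$ with $\omega=\min\{\pi,\max\{0,\phi\}\}$. This function has a locally Lipschitz gradient and satisfies $|\nabla S|^2=2V$. The last paragraph of the proof of Lemma \ref{lem:ex} applies unchanged, in any dimension.
\end{proof}

\appendix
\section{Variational principles}

\begin{lemma}\label{lem:closure}
The set $K_\Theta$ consists of $\widehat K_\Theta$ and of all the colliding paths of $H^1([a,b],\Xi)$ from $q_1$ to $q_2$. It is also the strong closure of $\widehat K_\Theta$.
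\end{lemma}

\begin{proof}
Weak convergence implies uniform convergence, so a collision-free weak limit has winding angle $\Theta$. Conversely, a colliding path can be approximated in $H^1$ by polygonal paths in $\Xi$ with $u=0$ on a short interval $I$. Move the vertices of such a path slightly, so that it avoids $\Sigma$ and $u$ is a constant of modulus $\eps$ on $I$. Its winding angle is bounded independently of $\eps$. We correct this angle by inserting on $I$ a bounded number of turns around the circle $|u|=\eps$. This changes the path by $O(\eps)$ in $H^1$.
\end{proof}

\begin{lemma}\label{lem:maup}
Let $q$ be nonconstant and of finite action, and let $q^T$ be its linear reparametrization on an interval of length $T$. Then
\[
2\sqrt{\M_h(q)}=\min_{T>0}\big(\A(q^T)+hT\big).
\]
If $q$ is a (local) minimizer of $\M_h$ in $K_\Theta$, then for the optimal $T$ the path $q^T$ is a (local) minimizer of $\A$ with energy $h$.
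\end{lemma}

\begin{proof}
Let $\mathcal K$ and $\mathcal U$ be the integrals of $\frac12|\dot q^T|^2$ and of $V+h$ along $q^T$. They are proportional to $1/T$ and to $T$, and $\mathcal K\mathcal U=\M_h(q)$. So $\mathcal K+\mathcal U\ge2\sqrt{\M_h(q)}$, with equality for the unique $T$ such that $\mathcal K=\mathcal U$. For this $T$ and any competitor $\tilde q$,
\[
\A(\tilde q^T)+hT\ge2\sqrt{\M_h(\tilde q)}\ge2\sqrt{\M_h(q)}=\A(q^T)+hT .
\]
The energy of $q^T$ is constant by Lemma \ref{lem:basic}, and it equals $h$ because $\mathcal K=\mathcal U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaCa} S. Baranzini and G. M. Canneori, \emph{Chaotic phenomena for generalised $N$-centre problems}, arXiv:2307.09098.

\bibitem{BaCaTe} V. Barutello, G. M. Canneori and S. Terracini, \emph{Minimal collision arcs asymptotic to central configurations}, arXiv:2001.05368.

\bibitem{BoKo} S. Bolotin and V. Kozlov, \emph{Topological approach to the generalized $n$-center problem}, arXiv:1705.04671.

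\bibitem{Fen} M. Fenucci, \emph{A generalization of Gordon's theorem to arbitrary winding number}, arXiv:2610.31872.

\bibitem{FeGr} M. Fenucci and G. F. Gronchi, \emph{Symmetric constellations of satellites moving around a central body of large mass}, arXiv:2003.04580.

\bibitem{FeTe} D. L. Ferrario and S. Terracini, \emph{On the existence of collisionless equivariant minimizers for the classical $n$-body problem}, Invent. Math. \textbf{155} (2004), 305--362.

\bibitem{FuGrNe} G. Fusco, G. F. Gronchi and P. Negrini, \emph{Platonic polyhedra, topological constraints and periodic solutions of the classical $N$-body problem}, Invent. Math. \textbf{185} (2011), 283--332.

\bibitem{Go} W. B. Gordon, \emph{A minimizing property of Keplerian orbits}, Amer. J. Math. \textbf{99} (1977), 961--971.

\bibitem{Mar} C. Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. \textbf{83} (2002), 325--353.

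\bibitem{Mo} R. Montgomery, \emph{The Kepler cone, Maclaurin duality and Jacobi--Maupertuis metrics}, arXiv:2312.08173.

\bibitem{SoTe} N. Soave and S. Terracini, \emph{Avoiding collisions under topological constraints in variational problems coming from celestial mechanics}, arXiv:1404.2490.

\bibitem{Sp} H. J. Sperling, \emph{The collision singularity in a perturbed two-body problem}, Celestial Mech. \textbf{1} (1969), 213--221.

\bibitem{TeVe} S. Terracini and A. Venturelli, \emph{Symmetric trajectories for the $2N$-body problem with equal masses}, Arch. Ration. Mech. Anal. \textbf{184} (2007), 465--493.

\bibitem{Yu} G. Yu, \emph{Periodic solutions of the planar $N$-center problem with topological constraints}, arXiv:1507.02883.

\end{thebibliography}
\end{document}
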